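\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fr}{Fr}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{conjecture}[definition]{Conjecture}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ga}{\mathbb G_a}
\renewcommand{\P}{\mathbb P}
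\renewcommand{\O}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\Fab}{F^{\mathrm{ab}}}
\newcommand{\Fsep}{F^{\mathrm{sep}}}
\newcommand{\hh}{\widehat h}
\newcommand{\pf}[1]{\langle #1\rangle}

\title[Abelian dynamical Galois groups in positive characteristic]{The classification of abelian dynamical Galois groups in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the abelian dynamical Galois groups of all rational maps over a global function field of characteristic $p$: they come from constant pairs and from Drinfeld modules with complex multiplication. This proves a conjecture of Ferraguti--Ingram--Pagano, who had treated maps of degree less than $p$ with a superattracting fixed point, and extends it from polynomials to rational maps.

The classification follows from a stronger statement: the maximal abelian extension has the Bogomolov property for the canonical height of every rational map, separable or not. For a non-isotrivial map the argument runs
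$$\text{Small abelian points}\implies\text{Congruence curves}\implies\text{Group quotient}\implies\text{CM}.$$
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a global function field of characteristic $p$, let $f\in F(x)$ have degree $d\ge2$, and let $\alpha\in\P^1(F)$. If the backward orbit $f^{-\infty}(\alpha)$ is separable over $F$, it generates a Galois extension, whose group is denoted $G_\infty(f,\alpha)$. The aim of this paper is to prove the following conjecture of Ferraguti, Ingram and Pagano \cite[Conjecture 1.3]{FIP}, the counterpart in characteristic $p$ of the Andrews--Petsche conjecture \cite{AP}.

\begin{conjecture}\label{conj}
Let $f\in F[x]$ have degree at least $2$ and nonzero derivative, and let $\alpha\in F$ have separable backward orbit. Then $G_\infty(f,\alpha)$ is virtually abelian exactly when $(f,\alpha)$ is $\overline F$-conjugate to a constant pair, or $f$ is a CM Drinfeld--Latt\`es map and $\alpha$ is preperiodic.
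\end{conjecture}

A map or a pair is \emph{constant} if it is defined over $\overline\F_p$, and \emph{isotrivial} if it is $\overline F$-conjugate to a constant one. We call $f$ a \emph{CM Drinfeld--Latt\`es map over $F$} if
$$f\circ\pi=\pi\circ(\phi+\delta),$$
where $\pi\in F(x)$ has positive degree, $\phi\in F[x]$ is an additive polynomial defining a Drinfeld module of generic characteristic with complex multiplication, all endomorphisms of $\phi$ are defined over $F$, and $\delta\in F$ is a torsion point of $\phi$. We omit ``over $F$'' when this holds over some finite extension; that is the notion of \cite{FIP}. Additive polynomials are always viewed as Drinfeld $\F_p[T]$-modules, which covers Drinfeld $\F_q[T]$-modules for all $q$ at once (see Section \ref{sec:groups}). Finally, $\alpha$ is \emph{exceptional} if its backward orbit is finite.

Here is our main result.

\begin{theorem}\label{main}
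Let $f\in F(x)$ have degree $d\ge 2$ and let $\alpha\in\P^1(F)$ be non-exceptional. The following are equivalent.
\begin{enumerate}
\item $f^{-\infty}(\alpha)\subseteq\P^1(\Fab)$; that is, $G_\infty(f,\alpha)$ is defined and abelian.
\item $f^{-\infty}(\alpha)\cap\P^1(\Fab)$ is infinite.
\item Either $(f,\alpha)$ is $\Fab$-conjugate to a constant pair, or $f$ is a CM Drinfeld--Latt\`es map over $F$ and $\alpha$ is preperiodic.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $(f,\alpha)$ be as in Theorem \ref{main}, with separable backward orbit.
\begin{enumerate}
\item If $d$ is not a power of $p$, then $G_\infty(f,\alpha)$ is abelian if and only if $(f,\alpha)$ is $\Fab$-conjugate to a constant pair.
\item For any $d$, the group $G_\infty(f,\alpha)$ is virtually abelian if and only if $\alpha$ is preperiodic and $f$ is isotrivial or a CM Drinfeld--Latt\`es map.
\end{enumerate}
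Moreover, Conjecture \ref{conj} is true.
\end{corollary}

The main theorem of \cite{FIP} is part (1) under the assumptions that $d<p$ and that $f$ has a superattracting fixed point. The condition on $d$ in (1) is optimal: when $d$ is a power of $p$, the Carlitz pair $(\theta x+x^d,0)$ over $\F_d(\theta)$ is a counterexample. Besides polynomials of degree $d<p$, Conjecture \ref{conj} was known for Drinfeld--Latt\`es maps \cite[Section 7]{FIP}.

We derive Theorem \ref{main} from a statement about the canonical height $\hh_f$.

\begin{theorem}\label{bog}
Let $f\in F(x)$ have degree at least $2$. There is $\varepsilon>0$ such that the set
$$\{x\in\P^1(\Fab):\hh_f(x)<\varepsilon\}$$
consists of preperiodic points. This set is finite, unless $f$ is isotrivial or a CM Drinfeld--Latt\`es map.
\end{theorem}

Both exceptions are needed, since for those maps all preperiodic points become abelian over a finite extension of $F$.

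Let us describe the proof for a non-isotrivial map. Its steps are
$$\text{Small abelian points}\implies\text{Congruence curves}\implies\text{Group quotient}\implies\text{CM}.$$

In the first step we produce, at almost every place $w$, an $(f,f)$-periodic curve other than the diagonal whose reduction contains either the graph of Frobenius or the diagonal. We call it a congruence curve. This step adapts the argument of Ferraguti--Pagano \cite{FP}, who proved the number field analogues of Theorems \ref{main} and \ref{bog}. It plays the congruences of Amoroso--Dvornicich and Amoroso--Zannier \cite{AD,AZ} against equidistribution, an idea that also appears in work of Looper \cite{Loo}. Ji--Song--Xie \cite{JSX} construct similar correspondences in their independent proof of the Andrews--Petsche conjecture. The expectation that such methods would reach positive characteristic is expressed in \cite{FIP}.

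From this point on, \cite{FP} and \cite{JSX} rely on theorems over $\mathbb C$ about periodic curves and commuting maps, and they choose the residue characteristic prime to $d$. Neither is available here. Indeed, when $d$ is a power of $p$, degrees cannot tell a lift of Frobenius from an iterate of $f$. The second step, which is the main new point, therefore avoids classifying periodic curves. We show that if $f$ is not a quotient of a group endomorphism, then on a suitable finite cover the two coordinates of any periodic curve lie in a single tower of iterated preimages, up to inseparability. This tower is inert at the Gauss valuation, so its subfields are determined by their residue fields. A congruence curve is then forced to be the graph of a M\"obius transformation, possibly composed with Frobenius, and both cases are easily excluded. The cover is a characteristic $p$ counterpart of one that Pakovich \cite{Pak1,Pak2} builds over $\mathbb C$ from orbifolds. We build it instead from finite stable extensions of difference fields, a notion used for instance in \cite{CH}.

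In the third step the curves are cosets of subgroups of $E\times E$ or $\Ga\times\Ga$. Elliptic curves and Drinfeld modules of special characteristic are ruled out directly. In generic characteristic we use the open image theorem of Pink--R\"utsche \cite{PR}. When $f$ is itself a Drinfeld module of generic characteristic, the first assertion of Theorem \ref{bog} is due to David--Pacheco \cite{DP}.

\subsection{Layout of the paper}
Section \ref{sec:curves} contains the first step. Section \ref{sec:covers} constructs the cover, and Section \ref{sec:rigid} completes the second step. Section \ref{sec:groups} contains the third step, together with the height gap in the CM case. The results stated above are proved in Section \ref{sec:proof}.

\subsection{Notation}
We write $K=\overline F$, $k=\overline\F_p\subseteq\Fab$ and $G_F=\Gal(\Fsep/F)$. The $n$-th iterate of a map is $f^n$, its $n$-th power is $f(x)^n$, and its separable degree is $\deg_sf$. We often write composition as juxtaposition. The height $\hh_f$ is Galois invariant and, since $F$ is global, vanishes exactly at the preperiodic points. If $\pi g=f\pi$ for rational maps of positive degree, then $\hh_f\circ\pi=(\deg\pi)\,\hh_g$.

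A \emph{small sequence} for $f$ is a sequence of distinct points $x_i\in\P^1(\Fab)$ with $\hh_f(x_i)\to0$. Theorem \ref{bog} amounts to saying that there is no small sequence of non-preperiodic points, and that outside the two exceptions there is no small sequence at all. We have $\Fab\subseteq (F')^{\mathrm{ab}}$ for every finite extension $F'/F$, separable or not. So in proving that theorem we are free to enlarge $F$ and to conjugate $f$ over $K$. ``Almost all'' means all but finitely many.

\section{Abelian implies congruence curves}\label{sec:curves}

Let $w$ be a place of $F$ with residue field $\F_q$, normalized so that a uniformizer has absolute value $1/q$, and put $\eta=q^{-1/q}<1$. We write $v\mid w$ for the extensions of $w$ to $\Fsep$, and $\|x,y\|_v$ for the chordal distance on $\P^1$. If $\Psi$ is a multihomogeneous form, $\|\Psi(P)\|_v$ is its absolute value at homogeneous coordinates of $P$ of sup norm $1$. A bar denotes reduction.

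A map $\chi\in F(x)$ of positive degree is \emph{good at $w$} if $\bar\chi$ has the same degree and the same separable degree as $\chi$. Every such map is good at almost all places, and a composite of maps good at $w$ is good at $w$.

\subsection{Congruences and equidistribution}
We begin with the function field form of the congruences in \cite{AD,AZ}.

\begin{lemma}\label{congruence}
Let $x\in\P^1(\Fab)$. There are $Q\in\{1,q\}$ and $\tau\in\Gal(\Fab/F)$ such that $\|x^Q,\tau x\|_v\le\eta$ for all $v\mid w$, and such that $\tau x\ne x$ if $Q=1$.
\end{lemma}

\begin{proof}
Since $F(x)/F$ is abelian, its Frobenius elements and ramification groups at $v$ depend only on $w$. For a given $v$ we may assume that $x$ is integral, replacing it by $1/x$ if necessary. If $w$ is unramified, take $Q=q$ and let $\tau$ extend the Frobenius element.

Otherwise let $e>1$ be the ramification index, and let $D^j$ be the ramification groups in the upper numbering. By local class field theory \cite[Chapter XV]{Ser}, the jumps are integers and $D^j$ is the image of the $j$-th unit group, so $[D^j:D^{j+1}]\le q$. Let $n\ge0$ be the last jump. Then $|D^n|\le q$, and in the lower numbering $D^n=D_i$ with $i=\sum_{j=1}^n[D^0:D^j]$. Hence $i+1\ge[D^0:D^n]\ge e/q$. Any $\tau\ne1$ in $D_i$ moves $x$, and satisfies $|\tau x-x|_v\le q^{-(i+1)/e}\le\eta$.
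\end{proof}

This is enough for isotrivial maps.

\begin{proposition}\label{isogap}
An isotrivial map has no small sequence of non-preperiodic points.
\end{proposition}

\begin{proof}
We may assume that $f$ is constant, so that $\hh_f$ is the Weil height $h$. Fix $w$, let $x\in\Fab$ have $h(x)>0$, and apply Lemma \ref{congruence}. We have $\tau x\ne x^Q$, because for $Q=q$ their heights differ. By the product formula, $h(x^Q)+h(\tau x)$ is the weighted sum over all places of the nonnegative numbers $-\log\|x^Q,\tau x\|_v$. Keeping only the places above $w$ gives $(q+1)h(x)\ge-\log\eta$.
\end{proof}

We use the following theorem of Faber \cite[Theorem 1.1]{Fab}, proved independently by Gubler \cite{Gub}. Let $\varphi$ be an endomorphism of a projective variety $Y/F$, with $\varphi^*L\cong L^{\otimes d}$ for an ample $L$ and some $d\geq 2$. Suppose that a sequence of points has canonical height tending to $0$, and that no infinite subsequence lies in a proper closed subset. Then its Galois orbits equidistribute on the Berkovich space of $Y$ at $w$, with respect to the canonical measure of $\varphi$.

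\begin{lemma}\label{equi}
Let $f$ be good at $w$ and let $n\in\{1,2\}$. Let $\Psi$ be a multihomogeneous form on $(\P^1)^n$ with $w$-integral coefficients in $F$ and $\bar\Psi\neq0$. For some $\varepsilon>0$, the set
$$\Big\{P\in\P^1(\Fsep)^n:\ \textstyle\sum_j\hh_f(P_j)<\varepsilon,\ \ \|\Psi(P)\|_v\le\eta\text{ for all }v\mid w\Big\}$$
is not Zariski dense.
\end{lemma}

\begin{proof}
Otherwise, since there are only countably many closed subsets, we can choose from these sets a sequence to which the theorem applies, with $\varphi$ acting as $f$ on each factor. By good reduction, the canonical measure is the Dirac mass at the Gauss point \cite{CL}. The continuous function $\|\Psi\|$ equals $1$ at that point, while its averages over the Galois orbits are at most $\eta$.
\end{proof}

\subsection{Congruence curves}
Let $\Omega$ be an algebraic closure of the rational function field $K(t)$. A \emph{Gauss valuation above $w$} is obtained by extending $w$ in any way to $K$, then to $K(t)$ by the Gauss norm, and then in any way to $\Omega$. The residue field of $K$ is $k$. An $\Omega$-point of a curve with good reduction is \emph{residually generic} if its reduction is not defined over $k$.

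If $\chi$ is good at $w$ and $u\in\P^1(\Omega)$ is residually generic, then
\begin{equation}\label{fibre}
\text{reduction is a bijection }\ \chi^{-1}(\chi(u))\longrightarrow\bar\chi^{-1}(\bar\chi(\bar u)).
\end{equation}
Indeed, it is onto because $\deg\bar\chi=\deg\chi$, and both sets have $\deg_s\chi$ elements.

A \emph{Galois cover} of $f$ is a triple $(X,g,\pi)$ consisting of a smooth projective curve $X/K$, a finite Galois morphism $\pi\colon X\to\P^1$, and a morphism $g\colon X\to X$ with $\pi g=f\pi$. It is \emph{good at $w$} if it is defined over $F$, the map $f$ is good at $w$, and $g,\pi$ extend to finite morphisms on a smooth projective model of $X$ at $w$. A cover defined over $F$ is good at almost all places. In our applications $X$ is $\P^1$ or an elliptic curve, with its usual model. We write $\Fr_q$ for the Frobenius endomorphism of $\bar X/\F_q$, and $\Fr_1$ for the identity.

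\begin{definition}
Let $(X,g,\pi)$ be good at $w$ and let $Q\in\{1,q\}$. A \emph{congruence curve of exponent $Q$} at $w$ is an irreducible curve $C\subset X\times X$ over $K$ such that:
\begin{itemize}
\item $C$ is periodic under $(g,g)$ and is not the diagonal;
\item for some Gauss valuation above $w$, there is $(z,y)\in C(\Omega)$ with $z$ residually generic and $\bar y=\Fr_Q(\bar z)$.
\end{itemize}
\end{definition}

The point $(z,y)$ is then a generic point of $C$, and $C$ dominates both factors. Since $\bar g$ commutes with $\Fr_Q$, each forward image of $C$ is again a congruence curve of exponent $Q$, with point $(g^i(z),g^i(y))$.

\begin{theorem}\label{curves}
Let $(X,g,\pi)$ be a Galois cover of $f$ that is good at $w$, and let $(x_i)$ be a small sequence for $f$. After passing to a subsequence, there are a congruence curve $C$ at $w$, an integer $j\ge0$, elements $\tau_i\in\Gal(\Fab/F)$ and points $(z_i,y_i)\in C(K)$ with
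$$\pi(z_i)=f^j(x_i),\qquad\pi(y_i)=\tau_if^j(x_i).$$
\end{theorem}

\begin{proof}
Choose $\tau_i$ by Lemma \ref{congruence}; we may assume that $Q$ does not depend on $i$. Let $S(\varepsilon)$ be the set of $(x,x')\in\P^1(\Fsep)^2$ such that $\hh_f(x)+\hh_f(x')<\varepsilon$ and $\|x^Q,x'\|_v\le\eta$ for all $v\mid w$. The map $f$ does not increase chordal distances. Also $\|f(x)^Q,f(x^Q)\|_v\le1/q$, because the coefficients of $f$ are congruent to their $Q$-th powers modulo $w$. Thus $(f,f)$ sends $S(\varepsilon/d)$ into $S(\varepsilon)$.

As in \cite{FP}, we use that the Zariski closure $Z$ of $S(\varepsilon)$ is independent of $\varepsilon$ for small $\varepsilon$, by noetherianity. It follows that $(f,f)(Z)\subseteq Z$, and $Z\neq(\P^1)^2$ by Lemma \ref{equi}. After passing to a subsequence, all the pairs $(x_i,\tau_ix_i)$ lie on one irreducible curve $C_0\subseteq Z$. This curve dominates both factors, and it is not the diagonal if $Q=1$.

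Let $\Psi$ be the $F$-irreducible bihomogeneous form vanishing on $C_0$, scaled to be primitive at $w$. From $\Psi(x_i,\tau_ix_i)=0$ we get $\|\Psi(x_i,x_i^Q)\|_v\le\eta$ for all $v\mid w$. By Lemma \ref{equi} with $n=1$, the form $\bar\Psi(x,x^Q)$ vanishes identically. The irreducible factors of $\Psi$ over $K$ define the conjugates of $C_0$ under $\Aut(K/F)$. By Gauss's lemma, we can therefore extend $w$ to $K$ in such a way that a primitive equation $\Psi_0$ of $C_0$ satisfies $\bar\Psi_0(x,x^Q)=0$. Extend further to a Gauss valuation. The binary form $\Psi_0(t,\cdot)$ is primitive and its reduction vanishes at $\bar t^{\,Q}$, so it has a root $s\in\P^1(\Omega)$ with $\bar s=\bar t^{\,Q}$.

We have $f^j(s)\ne f^j(t)$ for all $j$. For $Q=q$ this holds because the reductions differ. For $Q=1$ it follows from $s\neq t$ and \eqref{fibre}.

Choose $z\in\pi^{-1}(t)$. Since $\bar\pi(\Fr_Q\bar z)=\bar s$ and $\pi$ is finite and flat on the model, there is $y\in\pi^{-1}(s)$ with $\bar y=\Fr_Q\bar z$. Let $C_1$ be the curve with generic point $(z,y)$. Its forward images are components of $(\pi,\pi)^{-1}(Z)$, so $C=(g^j,g^j)(C_1)$ is periodic for some $j$. By the previous paragraph $C$ is not the diagonal, so it is a congruence curve. To obtain $(z_i,y_i)$, lift $(x_i,\tau_ix_i)$ along the surjection $C_1\to C_0$ and apply $(g^j,g^j)$.
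\end{proof}

\section{Galois covers of a rational map}\label{sec:covers}

This section takes place over $K$. If $(X,g,\pi)$ is a Galois cover of $f$, then $g$ has the same degree and the same separable degree as $f$. If $\Gamma$ is the Galois group of $\pi$ and $\gamma\in\Gamma$, then $\pi g\gamma=\pi g$. Hence
\begin{equation}\label{equivariance}
g\Gamma\subseteq\Gamma g.
\end{equation}

\begin{lemma}\label{iso}
\leavevmode
\begin{enumerate}
\item Let $\ell\in\PGL_2(K)$ and let $Q>1$ be a power of $p$. Every rational map commuting with $\ell(x^Q)$ is isotrivial. In particular, $f$ is isotrivial if $\deg_sf=1$.
\item Let $(X,g,\pi)$ be a Galois cover of $f$. If $(X,g^n)$ can be defined over $k$ for some $n\geq1$, then $f$ is isotrivial.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $\ell(x^Q)$ has zero derivative, so it has $Q+1\ge3$ distinct fixed points. Moving three of them to $0,1,\infty$ conjugates it to $x^Q$. A map commuting with $x^Q$ lies in $\F_Q(x)$.

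(2) The preperiodic points of $g^n$ form the set $X(k)$. They are also the preperiodic points of $g$, and the preimages under $\pi$ of those of $f$. So $g$ and the elements of $\Gamma$ map $X(k)$ to itself, and are therefore defined over $k$. The same then holds for $X/\Gamma$ and for the map that $g$ induces on it.
\end{proof}

For $g\in K(x)$, let $\Sym(g)$ be the group of those $\ell\in\PGL_2(K)$ such that, for every $i\ge1$, we have $g^i\ell=\ell_ig^i$ for some $\ell_i\in\PGL_2(K)$. Then $\ell_1\in\Sym(g)$ as well, so $\Sym(g)$ is the largest subgroup of $\PGL_2(K)$ satisfying \eqref{equivariance}.

Let $R(g)$ be the set of points where the ramification index of $g$ exceeds its inseparable degree. It is stable under $\Sym(g)$. If $\deg_sg\ge2$, then $1\le|R(g)|<2\deg g$ by Riemann--Hurwitz.

\begin{lemma}\label{sym}
Let $g\in K(x)$ have degree $d$ and $\deg_sg\ge2$. If $g$ is conjugate neither to $x^{\pm d}$ nor to an additive polynomial, then $|\Sym(g)|\le64d^9$.
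\end{lemma}

\begin{proof}
Put $\Gamma=\Sym(g)$ and $R=R(g)$. By \eqref{equivariance}, the preimage under $g$ of a $\Gamma$-stable set is $\Gamma$-stable. Hence $B=R\cup g^{-1}(R)\cup g^{-2}(R)$ is $\Gamma$-stable, and it has at most $4d^3$ elements. If $|B|\ge3$, then $|\Gamma|\le|B|^3$ and we are done.

Suppose that $|B|\le2$. One of the inclusions $R\subseteq R\cup g^{-1}(R)\subseteq B$ is an equality, so $g^{-1}(B)\subseteq B$. If $|B|=2$, then $g$ is conjugate to $x^{\pm d}$. Thus we may take $B=\{\infty\}$. Now $g$ is a polynomial and $\Gamma$ consists of affine maps. Let $V\subseteq K$ be its group of translations. For $a\in V$, comparing leading coefficients in \eqref{equivariance} shows that $g(x+a)-g(x)$ does not depend on $x$.

If $|V|>d$, then $g(x+a)-g(x)=g(a)-g(0)$ identically in $x$ and $a$. Moving a finite fixed point to $0$ makes $g$ additive, which is excluded. If $1<|V|\le d$, the linear parts of the elements of $\Gamma$ act freely on $V\setminus\{0\}$, so $|\Gamma|\le d^2$. If $V=0$, then $\Gamma$ is commutative, and we may assume that it consists of maps $x\mapsto\lambda x$. As $g$ is not a monomial, the stable set $g^{-1}(0)$ has a nonzero element, and so $|\Gamma|\le d$.
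\end{proof}

Choose $\sigma\in\Aut(\Omega/K)$ with $\sigma(t)=f(t)$, and form the increasing union
$$M=\bigcup_{i\ge0}M_i,\qquad M_i=K(\sigma^{-i}t).$$
We call $M$ the \emph{tower} of $f$; it satisfies $\sigma M=M$. A \emph{stable extension} is a finite Galois extension $N/M$ inside $\Omega$ with $\sigma N=N$. We say that $f$ is \emph{simply connected} if the only stable extension is $M$. This depends only on $f$, because $f$ determines $(M,\sigma|_M)$ up to isomorphism, and the stability of a Galois extension depends only on $\sigma|_M$.

If $f$ is simply connected, so is every iterate $f^n$. Indeed, the tower of $f^n$ is $M$ with the automorphism $\sigma^n$. If $N/M$ is finite Galois and $\sigma^nN=N$, then the compositum of $N,\sigma N,\dots,\sigma^{n-1}N$ is a stable extension for $f$.

\begin{theorem}\label{trichotomy}
Let $f\in K(x)$ be non-isotrivial of degree $d\geq 2$. After conjugation, $f$ has a Galois cover $(X,g,\pi)$ of one of the following types.
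\begin{enumerate}
\item[(I)] $X=\P^1$, the map $g$ is simply connected, and $\Sym(g)$ is finite.
\item[(II)] $X$ is an elliptic curve with $j(X)\notin k$, and $g\in\End(X)$.
\item[(III)] $X=\P^1$, $g=\phi$ is an additive polynomial, and $\pi(x)=x^m$ with $p\nmid m$.
\end{enumerate}
In each case $\deg_sg\ge2$, and no iterate of $g$ is isotrivial.
\end{theorem}

The maps $f$ in (III) are the additive and subadditive polynomials of \cite{Bri}.

\begin{proof}
The last sentence holds for every Galois cover, by Lemma \ref{iso}.

Let $N=M(\xi)$ be a stable extension. For large $i$, the minimal polynomial of $\xi$ over $M$ has coefficients in $M_i$, and $M_i(\xi)$ contains all its roots as well as $\sigma(\xi)$. Then $N_0=\sigma^i(M_i(\xi))$ is Galois over $K(t)$ of degree $[N:M]$, and
$$\sigma N_0\subseteq N_0,\qquad N=\bigcup_{j\ge0}\sigma^{-j}N_0.$$
So $N_0$ is the function field of a Galois cover $(X,g,\pi)$ of degree $[N:M]$, with $g^*=\sigma|_{N_0}$. Since $\deg_sg\ge2$, Riemann--Hurwitz shows that $X$ has genus at most one.

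Suppose that the genus is one for some $N$. Take a fixed point of $g$ as the origin, so that $g$ is an endomorphism. If $j(X)$ were in $k$, then $X$ and all its endomorphisms would be defined over $k$. So we are in case (II).

Suppose that for some $N$ we have $X=\P^1$ and $g$ is additive in some coordinate. Then $R(g)=\{\infty\}$, so the group $\Gamma$ of $\pi$ consists of affine maps. Let $V$ be its group of translations, and consider the additive polynomial $\lambda(x)=\prod_{a\in V}(x-a)$. By \eqref{equivariance} we have $g(V)\subseteq V$, so $\lambda g=\phi\lambda$ with $\phi$ additive. Write $\pi=\pi_1\lambda$. Then $(\P^1,\phi,\pi_1)$ is a Galois cover. Its group $\Gamma/V$ is cyclic of order $m$ prime to $p$, and acts by homotheties about some point $c$. If $m=1$ we can take $c=0$. If $m>1$, take $\gamma\ne1$ in this group and write $\phi\gamma=\gamma'\phi$. Additivity gives $\phi\gamma\neq\phi$, so $\gamma'\neq1$; since $\gamma'$ fixes $\phi(c)$, we get $\phi(c)=c$. Translation by $c$ then commutes with $\phi$, and we can again take $c=0$. Thus $\pi_1=\ell(x^m)$ with $\ell\in\PGL_2(K)$, and conjugating $f$ by $\ell$ gives (III).

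In the remaining case Lemma \ref{sym} applies to every cover constructed above, as $g$ is not isotrivial. So $\Sym(g)$ is finite and $[N:M]\le64d^9$ for every stable $N$. Take $N$ of largest degree. It is the tower of the corresponding map $g$. If $N'/N$ is a stable extension for $g$, its Galois closure over $M$ is a stable extension for $f$, and so $N'=N$. This gives (I).
\end{proof}

\section{Congruence curves imply a group quotient}\label{sec:rigid}

For $u\in\Omega\setminus K$, let $\pf u$ denote the perfect closure of $K(u)$ in $\Omega$. Fix a Gauss valuation above $w$. If $u$ is residually generic, the valuation restricts to the Gauss norm in the variable $u$ on $K(u)$. So $K(u)$ has residue field $k(\bar u)$, and the residue field of $\pf u$ is the perfect closure of $k(\bar u)$. The next lemma turns a congruence into an equality.

\begin{lemma}\label{inert}
Let $\chi\in F(x)$ be good at $w$. Let $u,z,y\in\Omega$ be residually generic, with $\bar y=\bar z^{\,Q}$ for some $Q\in\{1,q\}$. If both $\pf z$ and $\pf y$ lie between $\pf{\chi(u)}$ and $\pf u$, then $y=\ell(z^Q)$ for some $\ell\in\PGL_2(K)$.
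\end{lemma}

\begin{proof}
Put $E_0=\pf{\chi(u)}$ and $E=\pf u$. The extensions $E/E_0$ and $\bar E/\bar E_0$ are both separable of degree $\deg_s\chi$. The $E_0$-embeddings $E\to\Omega$ are given by $u\mapsto u'$ with $\chi(u')=\chi(u)$. Each $u'$ is residually generic, so each embedding is an isometry and can be reduced. By \eqref{fibre}, reduction is a bijection from the $E_0$-embeddings of $E$ to the $\bar E_0$-embeddings of $\bar E$.

Let $E_1$ be an intermediate field. We have $[E:E_1]\ge[\bar E:\bar E_1]$ and $[E_1:E_0]\ge[\bar E_1:\bar E_0]$. Multiplying them shows that both are equalities. An embedding that is the identity on $E_1$ reduces to one that is the identity on $\bar E_1$, and by counting the converse also holds. Thus $\bar E_1$ determines the embeddings that fix $E_1$ pointwise, and so it determines $E_1$.

The fields $\pf z$ and $\pf y$ have the same residue field, so they are equal. Then $K(z,y)$ is purely inseparable over both $K(z)$ and $K(y)$, whence $K(z,y)=K(z^{1/p^a})=K(y^{1/p^b})$ for some $a,b\ge0$. Therefore $K(y)=K(z^{p^{b-a}})$, and comparing residue fields gives $p^{b-a}=Q$.
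\end{proof}

\begin{theorem}\label{typeI}
A cover of type \textup{(I)} that is defined over $F$ has no congruence curve at almost all places.
\end{theorem}

\begin{proof}
Discard the places where the cover or $g$ is not good. Discard also the finitely many places above which a nontrivial element of $\Sym(g)$ reduces to the identity. Let $C$ be a congruence curve at a remaining place, with exponent $Q$, point $(z,y)$ and period $n$.

Both $(z,y)$ and $(g^n(z),g^n(y))$ are generic points of $C$, so some $\sigma\in\Aut(\Omega/K)$ sends the first to the second. The field $M=\bigcup_iK(\sigma^{-i}z)$ is a tower of $g^n$. We have $\sigma(M(y))=M(g^n(y))\subseteq M(y)$, and equality holds because both fields have the same degree over $M$. Hence the Galois closure of the separable part of $M(y)/M$ is a stable extension. As $g^n$ is simply connected, $y$ is purely inseparable over $M$.

The same argument applies with $z$ and $y$ exchanged. So for some $c\ge1$ we have $y\in\pf{\sigma^{-c}z}$ and $z\in\pf{\sigma^{-c}y}$, and the latter says that $\sigma^cz\in\pf y$. Put $u=\sigma^{-c}z$ and $\chi=g^{2nc}$. Then $\chi(u)=\sigma^cz$, and $u$ is residually generic because $g^{nc}(u)=z$. Lemma \ref{inert} gives
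$$y=\ell(z^Q),\qquad\ell\in\PGL_2(K).$$

Since $C$ has period $n$, the map $g^n$ commutes with $\ell(x^Q)$. If $Q=q$, then $g^n$ is isotrivial by Lemma \ref{iso}(1), a contradiction. If $Q=1$, apply the same argument to every forward image of $C$. This gives $g^i(y)=\ell_i(g^i(z))$ for all $i$, so $\ell\in\Sym(g)$. The congruence $\bar y=\bar z$ says that $\ell$ reduces to the identity. Hence $\ell$ is the identity and $C$ is the diagonal, again a contradiction.
\end{proof}

\section{Elliptic curves and Drinfeld modules}\label{sec:groups}

We now treat covers of types (II) and (III), which we assume to be defined over $F$. Let $G$ be the elliptic curve in the first case and $\Ga$ in the second. We identify a curve in $X\times X$ that dominates both factors with its intersection with $G\times G$. The following stabilizer argument is familiar from work on the Manin--Mumford conjecture.

\begin{lemma}\label{coset}
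Let $C$ be a congruence curve of period $n$, and put $\Phi=(g^n,g^n)$. Then $C=(c_1,c_2)+H$, where $H\subset G\times G$ is a connected algebraic subgroup with $\Phi(H)=H$, and $g^n(c_i)=c_i$.
\end{lemma}

\begin{proof}
Comparison with a projection shows that $\Phi^i|_C$ has separable degree $(\deg_sg)^{ni}$. So for a generic point $P\in C(\Omega)$ there are that many $P'\in C(\Omega)$ with $\Phi^i(P')=\Phi^i(P)$. Each difference $P'-P$ lies in the finite group $\ker\Phi^i$, so it is a $K$-point, and translation by it preserves $C$. The stabilizer of $C$ is therefore infinite, and $C$ is a coset of its reduced identity component $H$. Clearly $\Phi(H)=H$. The endomorphism $\Phi-1$ of $H$ is nonzero, hence surjective, and so $\Phi$ has a fixed point on $C$.
\end{proof}

\subsection{Elliptic curves}

\begin{proposition}\label{typeII}
A cover of type \textup{(II)} has no congruence curve at almost all places.
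\end{proposition}

\begin{proof}
Since $j(X)\notin k$, we have $\End(X)=\Z$, and $X$ has good ordinary reduction at almost all places. At such a place reduction is injective on all torsion, including the $p$-primary part, because $X[N](K)\to\bar X[N](k)$ is a surjection between groups of the same order.

By Lemma \ref{coset}, the point of a congruence curve has the form $(z,y)=(aP+c_1,bP+c_2)$. Here $a,b$ are nonzero integers, $c_1,c_2$ are torsion, and $P$ is residually generic. The congruence gives $b=a\Fr_Q$ in $\End(\bar X)$, and $\bar c_2=\Fr_Q(\bar c_1)$. The Frobenius endomorphism of an ordinary curve is not a rational number, so $Q=1$. Then $a=b$ and $c_1=c_2$, and the curve is the diagonal.
\end{proof}

\subsection{Drinfeld modules of special characteristic}
Let $\phi$ be an additive polynomial of degree $p^r>1$. For $\nu\in\F_p[T]$ put $\phi_\nu=\nu(\phi)$, computed in the ring of additive polynomials under composition. This defines a Drinfeld module of rank $r$; see \cite[Chapter 4]{Gos} for background. We write $\phi[\nu]$ for the set of roots of $\phi_\nu$, and $\phi[\nu^\infty]=\bigcup_i\phi[\nu^i]$. The torsion points are the preperiodic points other than $\infty$, and they are integral at every place where $\phi$ is good. The characteristic is \emph{special} if $\phi'(0)\in k$, and \emph{generic} otherwise.

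For a cover of type (III), the group $H$ of Lemma \ref{coset} is isomorphic to $\Ga$. So there are nonzero additive polynomials $a,b,\psi\in K[x]$, with at least one of $a,b$ separable, such that
\begin{equation}\label{param}
C=\{(a(x)+c_1,\,b(x)+c_2)\},\qquad a\psi=\phi^na,\qquad b\psi=\phi^nb.
\end{equation}
The roots of $a$ form a finite $\psi$-stable group, and so do those of $b$. We fix $\nu\in\F_p[T]$ of positive degree such that $\psi_\nu$ vanishes on both groups.

\begin{proposition}\label{special}
A cover of type \textup{(III)} of special characteristic has no congruence curve at almost all places.
\end{proposition}

\begin{proof}
Let $\p_0\in\F_p[T]$ be the minimal polynomial of $\phi'(0)$. For almost all $w$, the polynomials $\phi$ and $\phi_{\p_0}$ are integral, and their highest and lowest nonzero coefficients are units. The same then holds for every $\phi_\mu$ with $\mu\ne0$, because for $\mu$ prime to $\p_0$ the linear coefficient $\mu(\phi'(0))$ lies in $k^\times$. Hence all these $\phi_\mu$ are good at $w$, and no nonzero torsion point reduces to $0$.

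Let $C$ be a congruence curve at such a place, and write its point as $(z,y)=(a(\xi)+c_1,b(\xi)+c_2)$. Put $\chi=\nu(\phi^n)$, so that $a\psi_\nu=\chi a$. Choose $\xi'$ with $\psi_\nu(\xi')=\xi$, and let $u=a(\xi')$. Then $\chi(u)=z-c_1$, so $u$ is residually generic.

The extension $\pf{\xi'}/\pf u$ is Galois, and its group consists of the translations by the roots of $a$. These fix $\xi$, so $\xi,z,y\in\pf u$. In the same way $\psi_\nu(\xi)\in\pf{b(\xi)}=\pf y$, and therefore
$$\chi^2(u)=\chi(z-c_1)=a(\psi_\nu(\xi))\in\pf z\cap\pf y.$$
Lemma \ref{inert}, applied to $\chi^2$, gives $y=\ell(z^Q)$.

Now $\ell(x^Q)$ commutes with the non-isotrivial map $\phi^n$, so $Q=1$ by Lemma \ref{iso}(1). By \eqref{param} we have $\ell(x)=\lambda x+c$. Commutation gives $\lambda^{d^n}=\lambda$ and $\phi^n(c)=c$, while the congruence gives $\bar\lambda=1$ and $\bar c=0$. Hence $\lambda=1$ and $c=0$, and $C$ is the diagonal.
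\end{proof}

\subsection{Drinfeld modules of generic characteristic}
Let $\phi$ have generic characteristic; its torsion points are then separable over any field of definition. Let $\O=\End(\phi)$ be the ring of additive polynomials in $K[x]$ that commute with $\phi$.

Comparing lowest terms shows that a nonzero additive polynomial commuting with an iterate $\phi^n$ is separable. So $e\mapsto e'(0)$ embeds the centralizer of $\phi^n$ into $K$. This centralizer is thus commutative, and it equals $\O$. The ring $\O$ is free over $\F_p[T]$, of rank $r/r'$ for some integer $r'\geq 1$, and $\phi$ has \emph{complex multiplication} if $r'=1$. The height $\hh_\phi$ is subadditive, hence invariant under translation by torsion points, and $\hh_\phi\circ e=(\deg e)\hh_\phi$ for $0\neq e\in\O$.

For the rest of this section we assume that $\O\subseteq F[x]$. Pink and R\"utsche \cite[Theorem 0.2]{PR} prove that the image of $G_F$ is then open in the centralizer of $\O$ in $\prod_\p\Aut(T_\p\phi)$. Here $\p$ runs over the primes of $\F_p[T]$, and $T_\p\phi$ is the Tate module. Recall that $T_\p\phi$ is free of rank $r'$ over the $\p$-adic completion of $\O$ for almost all $\p$, and that for every $\p$ this holds after inverting $\p$. We need three consequences.
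\begin{enumerate}
\item[(D1)] If $r'=1$, the centralizer is commutative, so all torsion points lie in $\Fab$.
\item[(D2)] Let $e\in\O$ and let $\mu\in\F_p[T]$ have positive degree. For all large $i$, some element of $G_F$ acts on $\phi[\mu^\infty]$ as $1+\phi_{\mu^i}e$.
\item[(D3)] For almost all maximal ideals $\mathfrak P$ of $\O$, the group $\phi[\mathfrak P]$ has dimension $r'$ over $\O/\mathfrak P$, and $G_F$ acts on it through the whole of $\GL_{r'}(\O/\mathfrak P)$.
\end{enumerate}

If $\phi$ is good at $w$, let $\p_w\in\F_p[T]$ be the minimal polynomial of the residue of $\phi'(0)$. Each prime arises from only finitely many $w$. For $\mu$ prime to $\p_w$ the linear coefficient of $\phi_\mu$ is a unit, so reduction is injective on the torsion of order prime to $\p_w$.

\begin{lemma}\label{generic}
Let the cover and $\phi$ be good at $w$, and let $C$ be a congruence curve of exponent $Q$ at $w$.
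\begin{enumerate}
\item If $Q=q$, then $C=\{(e_1(x)+c_1,e_2(x)+c_2)\}$ with $c_1,c_2$ torsion and $e_1,e_2\in\O$ nonzero. Moreover $\bar e_2(x)=\bar e_1(x)^q$ and $\deg e_2=q\deg e_1$.
\item If $Q=1$, then $C$ is the graph of $x\mapsto x+c$ with $0\ne c\in\phi[\p_w^\infty]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p^i$ and $p^j$ be the inseparable degrees of $a$ and $b$ in \eqref{param}. The lowest terms give $\psi'(0)^{p^i}=\phi'(0)^n=\psi'(0)^{p^j}$. This element is not in $k$, so $i=j$, and both $a$ and $b$ are separable. We can thus write $\psi_\nu=\hat aa$ with $\hat a$ additive. From $\hat a\phi^na=\hat aa\psi=\psi\hat aa$ we get $\hat a\phi^n=\psi\hat a$. Hence $e_1=a\hat a$ and $e_2=b\hat a$ commute with $\phi^n$, so they lie in $\O$. They parametrize $H$, since $\hat a$ is surjective.

A nonzero $e\in\O$ has unit leading coefficient, as one sees from the leading terms of $e\phi=\phi e$. Its roots are torsion, hence integral. So $e$ is integral and $\deg\bar e=\deg e$. The congruence on $C$ therefore reads $\bar e_2(x)=\bar e_1(x)^Q$ and $\bar c_2=\bar c_1^{\,Q}$. This proves (1).

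If $Q=1$, then $e_2-e_1\in\O$ reduces to zero, so $e_1=e_2$. The torsion point $c=c_2-c_1$ is nonzero because $C$ is not the diagonal. It reduces to zero, hence so do its primary components, and therefore $c\in\phi[\p_w^\infty]$.
\end{proof}

\begin{proposition}\label{noncm}
Suppose that $f(x^m)=\phi(x)^m$ with $p\nmid m$, and that $r'\ge2$. Then $f$ has no small sequence.
\end{proposition}

\begin{proof}
Fix a maximal ideal $\mathfrak L$ satisfying (D3). By Chebotarev's theorem, there are infinitely many unramified places $w$ whose Frobenius is not central in $\Gal(F(\phi[\mathfrak L])/F)$. Choose one such that:
\begin{itemize}
\item the cover and $\phi$ are good at $w$, and $\p_w\notin\mathfrak L$;
\item every maximal ideal $\mathfrak P\ni\p_w$ satisfies (D3) and $|\O/\mathfrak P|>m^2+2$.
\end{itemize}
If a small sequence exists, Theorem \ref{curves} gives a congruence curve $C$ at $w$ and points $(z_i,y_i)$ on it.

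Suppose that $Q=q$. Let $W$ be the group of torsion points of order prime to $\p_w$, and let $\rho\in G_F$ be a Frobenius element for the valuation attached to $C$. Since reduction is injective on $W$, Lemma \ref{generic}(1) gives $e_2=\rho e_1$ on $W$. Now $e_1(W)=W$, and $e_1,e_2$ commute with $G_F$. So $\rho$ commutes with $G_F$ on $W\supseteq\phi[\mathfrak L]$, contrary to the choice of $w$.

Suppose that $Q=1$. The point $c=y_i-z_i$ of Lemma \ref{generic}(2) has degree at most $m^2$ over $\Fab$, because $z_i^m,y_i^m\in\Fab$. The same bound holds for every element of $\O c$. This finite module contains a nonzero point of $\phi[\mathfrak P]$ for some $\mathfrak P\ni\p_w$. But $\Gal(\Fsep/\Fab)$ acts on $\phi[\mathfrak P]$ through the commutator subgroup $\SL_{r'}(\O/\mathfrak P)$. That group is transitive on the nonzero points, and there are more than $m^2$ of them.
\end{proof}

It remains to prove the height gap in the CM case. The case $m=1$ is contained in \cite{DP}, but it takes only a few lines here. The operator $\Theta$ below is modelled on a device used by Habegger \cite{Hab}.

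\begin{proposition}\label{cm}
Suppose that $f(x^m)=\phi(x)^m$ with $p\nmid m$, and that $r'=1$. Then $f$ has no small sequence of non-preperiodic points.
\end{proposition}

\begin{proof}
Fix a place $w$ at which the cover and $\phi$ are good, and put $\p=\p_w$. Apply Theorem \ref{curves} to any small sequence of non-preperiodic points. The resulting points satisfy $0<\hh_\phi(z_i)=\hh_\phi(y_i)\to0$. In case (1) of Lemma \ref{generic} we would have $\hh_\phi(y_i)=q\,\hh_\phi(z_i)$. Hence
\begin{equation}\label{shift}
y_i=z_i+c,\qquad 0\ne c\in\phi[\p^\infty].
\end{equation}

First let $m=1$, so that $f=\phi$, and suppose that $(P_i)$ is a small sequence of non-torsion points. By (D2), some $\rho\in G_F$ acts on $\phi[\p^\infty]$ as an element $e\in\O$ with $\deg e>1$. The additive operator $\Theta=\rho-e$ on $\Fab$ commutes with $\phi$ and with $\Gal(\Fab/F)$, and it kills $\phi[\p^\infty]$. By subadditivity,
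\begin{equation}\label{theta}
(\deg e-1)\,\hh_\phi(P)\le\hh_\phi(\Theta P)\le(\deg e+1)\,\hh_\phi(P)\qquad(P\in\Fab).
\end{equation}
So a subsequence of $(\Theta P_i)$ is a small sequence of non-torsion points. For this sequence, \eqref{shift} says that $c=\Theta P$ with $P=(\tau_i-1)\phi^j(P_i)$. By \eqref{theta}, the point $P$ is torsion. As $\Theta$ respects the primary decomposition of the torsion and kills the $\p$-primary part, the $\p$-primary component of $c$ is zero. This contradicts \eqref{shift}.

Now let $m$ be arbitrary, and let $\rho\in\Gal(\Fsep/\Fab)$. By (D1) it fixes $c$, and it also fixes $z_i^m$ and $(z_i+c)^m$. So $\rho z_i=\zeta z_i$ and $\zeta z_i+c=\zeta'(z_i+c)$ for some $m$-th roots of unity $\zeta,\zeta'$. That is,
$$(\zeta-\zeta')z_i=(\zeta'-1)c.$$
If $z_i$ lies outside a fixed finite set, this forces $\zeta=\zeta'=1$. Thus $z_i\in\Fab$ for all large $i$, contradicting the case $m=1$.
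\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{bog}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{bog}]
For isotrivial $f$, use Proposition \ref{isogap}. Let $f$ be non-isotrivial and suppose that it has a small sequence. Take the cover given by Theorem \ref{trichotomy}, and enlarge $F$ so that it is defined over $F$. By Theorem \ref{curves} it has congruence curves at almost all places. By Theorem \ref{typeI} and Propositions \ref{typeII} and \ref{special}, it is of type (III) and of generic characteristic. Enlarge $F$ so that $\O\subseteq F[x]$. Proposition \ref{noncm} shows that $\phi$ has complex multiplication. We have proved:
\begin{itemize}
\item[$(*)$] A non-isotrivial map with a small sequence is $K$-conjugate to a polynomial $f_0$ with $f_0(x^m)=\phi(x)^m$, where $p\nmid m$ and $\phi$ is additive, of generic characteristic and with complex multiplication.
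\end{itemize}
Such a map is a CM Drinfeld--Latt\`es map. By Proposition \ref{cm}, it has no small sequence of non-preperiodic points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication $(1)\Rightarrow(2)$ is clear.

$(3)\Rightarrow(1)$. The backward orbit of a constant pair lies in $\P^1(k)$, which settles the first case. In the second case, $\phi+\delta$ is conjugate to $\phi$ by translation by a fixed point, and this point is torsion because $\delta$ is. So every preperiodic point of $f$ is the image under $\pi$ of $\infty$ or of a torsion point, and it lies in $\P^1(\Fab)$ by (D1).

$(2)\Rightarrow(3)$. The points of $f^{-n}(\alpha)$ have height $d^{-n}\hh_f(\alpha)$, so the abelian points of the backward orbit form a small sequence. By Theorem \ref{bog}, the point $\alpha$ is preperiodic.

Suppose that $\ell^{-1}f\ell$ is constant for some $\ell\in\PGL_2(K)$. Then $\ell^{-1}$ maps $\alpha$ and its backward orbit into $\P^1(k)$. In particular it sends three points of $\P^1(\Fab)$ into $\P^1(\Fab)$. As in \cite[Section 6]{FIP}, it follows that $\ell\in\PGL_2(\Fab)$.

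Otherwise $f=\ell f_0\ell^{-1}$ with $f_0$ as in $(*)$, and we must descend this description to $F$. Comparing linear terms shows that $\phi(\zeta x)=\zeta\phi(x)$ whenever $\zeta^m=1$. Differentiation gives
$$x^{m-1}f_0'(x^m)=\phi'(0)\,\phi(x)^{m-1}.$$
So $\infty$ is the only critical fixed point of $f_0$, and if $m>1$ then $0$ is the only other critical value. Both are fixed points, with multipliers $0$ and $\phi'(0)^m$, which differ from $1$. Hence $\ell(\infty)$, and also $\ell(0)$ if $m>1$, are separable over $F$ and Galois invariant, so they are $F$-rational. After conjugating $f$ over $F$ and rescaling $\phi$, we may therefore assume that
$$f(x^m)=(\phi(x)+\delta)^m,\qquad\delta\in F,$$
with $\delta=0$ if $m>1$. If $m=1$, then $\alpha\ne\infty$, and we translate so that $\alpha=0$. As $f^i(0)=\phi_{1+T+\dots+T^{i-1}}(\delta)$ and $0$ is preperiodic, $\delta$ is torsion. It remains to prove that the ring $\O$, which contains $\phi$, lies in $F[x]$.

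Since $\phi(x)^m\in F[x]$ and $p\nmid m$, we have $\phi\in\Fsep[x]$, and each $\rho\in G_F$ multiplies $\phi$ by an $m$-th root of unity. The elements of $\O$ preserve the torsion, an infinite subset of $\Fsep$, so $\O\subseteq\Fsep[x]$. The group $G_F$ fixes the iterate $\phi^m$, so it acts on its centralizer $\O$. Let $\rho\in G_F$ and $e\in\O$; we show that $\rho(e)=e$.

Consider the infinite set
$$\Sigma=\{P\in\Fsep:P^m\in f^{-\infty}(\alpha)\cap\Fab\}.$$
Choose a nonzero $\mu\in\F_p[T^m]$ that is divisible by $T$ and kills both $\delta$ and the $m$-th roots of $\alpha$. Then $\Sigma\subseteq\phi[\mu^\infty]$ and $\phi_\mu\in F[x]$. Apply (D2) over a finite separable extension of $F$ over which $\O$ is defined. We obtain $i\ge1$ and $\tau\in G_F$ acting on $\phi[\mu^\infty]$ as $e_1=1+\phi_{\mu^i}e$. Then $\rho\tau\rho^{-1}$ acts as $e_2=1+\phi_{\mu^i}\rho(e)$.

The automorphisms $\tau$ and $\rho\tau\rho^{-1}$ agree on $\Fab$, so $e_1(P)^m=e_2(P)^m$ for all $P\in\Sigma$. Hence $e_2=\zeta e_1$ with $\zeta^m=1$. Both $e_1$ and $e_2$ are the identity on $\phi[\mu]\ne0$, so $\zeta=1$. As $\O$ is a domain, $\rho(e)=e$.
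\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The degree of a Drinfeld--Latt\`es map is a power of $p$, which gives (1). The group $G_\infty(f,\alpha)$ is virtually abelian if and only if the backward orbit lies in $\P^1((F')^{\mathrm{ab}})$ for some finite extension $F'/F$. Moreover, a pair is isotrivial if and only if the map is isotrivial and the point is preperiodic. So (2) follows from Theorem \ref{main} applied over $F'$.

This proves Conjecture \ref{conj} for non-exceptional $\alpha$. Suppose that $\alpha\in F$ is exceptional for a polynomial $f$ with $f'\neq0$. Every point of its backward orbit is totally ramified, and so is $\infty$. Riemann--Hurwitz allows at most two such points, so $f=c(x-\alpha)^d+\alpha$. Then $G_\infty(f,\alpha)$ is trivial and $(f,\alpha)$ is conjugate to $(x^d,0)$, as the conjecture predicts.
\end{proof}

\begin{remark}
For an inseparable backward orbit one could consider the automorphism group of the normal extension that it generates. We do not classify these groups, and the answer would be different. For instance, $\phi=\theta x^p+x^{p^2}$ over $\F_p(\theta)$ is neither isotrivial nor a CM Drinfeld--Latt\`es map. Yet the roots of $\phi^n$ form a cyclic $\F_p[T]$-module, so the group attached to $(\phi,0)$ is abelian.
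\end{remark}

\end{document}
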